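\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Hyper-Mahler measures beyond Goncharov--Deligne cyclotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\ell\le3$, the measures $m_k(1+x_1+\dots+x_\ell)$ are known to be cyclotomic multiple zeta values, up to powers of $\pi i$. We treat all $k$ and all $\ell$. Each $\pi^2m_k(1+x_1+\dots+x_\ell)$ is written explicitly through iterated integrals of Calabi--Yau periods, of total length at most $k+2$. For $4\le\ell\le7$ the integrands come from modular forms of level $6$, which are holomorphic when $\ell=5$. We also show that cyclotomy stops at $\ell=3$: the motivic lifts of all the measures with $\ell\ge4$ satisfy no non-trivial polynomial relation over cyclotomic periods. Under the period conjecture, the numbers themselves are therefore algebraically independent over the field generated by all cyclotomic multiple zeta values.
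\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a non-zero Laurent polynomial, and let $\E$ denote the average over the unit torus. Kurokawa, Lal\'in and Ochiai \cite{KLO} introduced the $k$-Mahler measures
\[
m_k(P):=\E\log^k|P|,\qquad k\in\mathbb Z_{>0},
\]
which are called hyper-Mahler measures when $k>1$. Throughout, $P_\ell:=1+x_1+\dots+x_\ell$. We write $\mathfrak Z_k(N)$ for the $\Q$-span of the cyclotomic multiple zeta values (CMZVs) of weight $k$ and level $N$, that is, of the convergent multiple polylogarithms of weight $k$ at $N$-th roots of unity.

Smyth evaluated $m_1(P_2)$ and $m_1(P_3)$ \cite[Appendix 1]{Boyd}, and it was shown in \cite{KLO} that $m_k(P_1)\in\mathfrak Z_k(1)$. Zhou \cite[Theorems 2.7 and 2.11]{Zhou22} proved that
\begin{equation}\label{eq:Zhou}
\pi i\,m_k(P_2)\in\mathfrak Z_{k+1}(3),\qquad \pi^2m_k(P_3)\in\mathfrak Z_{k+2}(2)
\end{equation}
for every $k$. He left open whether the whole family $m_k(P_\ell)$ can be classified, and suggested that genus zero would not suffice for $\ell=4,5$ \cite[\S2.4]{Zhou22}.

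As far as we know, the structural results for $\ell\ge4$ all concern $k=1$. Shinder--Vlasenko \cite{SV} expressed $m_1(P_4)$ by double $L$-values of meromorphic modular forms; see also Straub--Zudilin \cite{SZ}. Rodr\'iguez-Villegas conjectured $L$-value formulae for $m_1(P_4)$ and $m_1(P_5)$, and proofs by Brunault--Wang are reported in \cite[footnote 1]{Zhou26}. In that paper, Zhou writes every $m_1(P_\ell)$ as a determinant of Bessel moments.

The present work covers all $k$ and $\ell$. In \S\ref{sec:int}, we give one formula for $\pi^2m_k(P_\ell)$ in terms of iterated integrals of total length at most $k+2$ (Theorem \ref{thm:all}). For $\ell=3$ it gives back the second half of \eqref{eq:Zhou}. For $4\le\ell\le7$ it can be made modular (Theorem \ref{thm:mod}), as displayed in Table \ref{tab}.

\begin{table}[h]
\caption{Periods that express $m_k(P_\ell)$ for all $k$}\label{tab}
\begin{tabular}{c|l}\hline\hline
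$\ell$&periods\\\hline
$1,2,3$&CMZVs of levels $1,3,2$ \cite{KLO,Zhou22}\\
$5$&multiple modular values for $\Gamma_1(6)$\\
$4,7$&iterated integrals of meromorphic modular forms of level $6$\\
$6$&iterated integrals mixing these two modular alphabets\\
$\ge8$&iterated integrals of periods of Calabi--Yau $(\lfloor\ell/2\rfloor-1)$-folds\\\hline\hline
\end{tabular}
\end{table}

In \S\ref{sec:obs}, we show that the range $\ell\le3$ in \eqref{eq:Zhou} is optimal, for every single $k$. We lift the numbers
\begin{equation}\label{eq:family}
m_k(P_\ell),\qquad k\ge1,\quad\ell\ge4,
\end{equation}
to motivic periods, and prove unconditionally that these lifts obey no non-trivial polynomial relation over cyclotomic periods (Theorem \ref{thm:ind}). If the period conjecture holds, then the real numbers \eqref{eq:family} are algebraically independent over the field generated by the CMZVs of all levels. This last deduction is the only use of a conjecture in the paper.

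\section{Iterated integral representations of $k$-Mahler measures}\label{sec:int}

\subsection{A splitting formula for zeta Mahler measures}
Put $\rho_a:=|x_1+\dots+x_a|^2$ and $W_a(s):=\E\rho_a^{s/2}$, so that
\[
W_{\ell+1}(s)=1+\sum_{k\ge1}m_k(P_\ell)\frac{s^k}{k!}.
\]
In this section $\e=s/2$. For $u\in\C\smallsetminus(-\infty,a^2]$ and for $u\ge0$ respectively, define
\[
F_a(u):=\E(u-\rho_a)^\e,\qquad \Lambda_a(u):=\frac{F_a(u+i0)-F_a(u-i0)}{2\pi i\e}.
\]
The next lemma cuts a random walk into two shorter ones. It plays the part of the Hankel--Parseval argument in \cite[\S2.2]{Zhou22}.

\begin{lemma}[Splitting formula]\label{lem:split}
For $a,b\ge1$, the following identity holds coefficientwise in $\e$:
\begin{equation}\label{eq:split}
\frac{\sin\pi\e}{\pi\e}W_{a+b}(2\e)=\Lambda_a(0)\Lambda_b(0)-\e\;\mathrm{f.p.}\!\int_0^{\min(a,b)^2}\Lambda_a(u)\Lambda_b(u)u^{-\e}\frac{du}u.
\end{equation}
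Here ``f.p.'' means that $\Lambda_a(0)\Lambda_b(0)$ is subtracted from $\Lambda_a\Lambda_b$ on $(0,1)$.
\end{lemma}

\begin{proof}
For $0<B<A$ and $-1<\e<0$, the binomial theorem and Euler's integral give
\[
\E\bigl|\sqrt A+\sqrt Bx\bigr|^{2\e}=A^\e\,{}_2F_1(-\e,-\e;1;B/A)=-\frac{\sin\pi\e}\pi\int_0^B\frac{(A-u)^\e(B-u)^\e}{u^{1+\e}}du.
\]
Take for $A,B$ the larger and the smaller of independent copies of $\rho_a,\rho_b$. With $G_a(u):=\E[(\rho_a-u)^\e\mathbf 1_{\rho_a>u}]$, Tonelli's theorem yields
\[
W_{a+b}(2\e)=-\frac{\sin\pi\e}\pi\int_0^\infty G_a(u)G_b(u)u^{-1-\e}du .
\]
Since $\Lambda_a=\frac{\sin\pi\e}{\pi\e}G_a$ and $-\e\int_0^1u^{-1-\e}du=1$, we get \eqref{eq:split} for small $\e<0$.

It remains to justify expansion in $\e$. There is no difficulty with $G_1=(1-u)^\e\mathbf 1_{u<1}$. For $a\ge2$, condition on $S=x_1+\dots+x_{a-1}$, so that $\rho_a=1+|S|^2+2|S|\cos\theta$ with $\theta$ uniform. The probability that $|\rho_a-u|\le t$ is then $O(t^{1/4}\E|S|^{-1/4})=O(t^{1/4})$, uniformly in $u$. Hence $\sup_u\E|\rho_a-u|^{-1/5}<\infty$. On the disc $|\e|\le\frac1{10}$, the function $G_a$ is therefore bounded and holomorphic in $\e$, and the boundary values of $F_a$ are attained uniformly in $\e$. Treating $\rho_a\le2u$ by the Cauchy--Schwarz inequality and $\rho_a>2u$ by the mean value theorem, we also get $G_a(u)=G_a(0)+O(u^{1/10})$. So the subtracted integral converges uniformly on this disc.
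\end{proof}

\subsection{Some differential equations involving Calabi--Yau periods}
Set $z=1/u$ and $\vartheta=z\,d/dz$. For $a\ge2$, define operators as in \cite{BMW} by
\[
S_0=1,\qquad S_1=\vartheta,\qquad S_{j+1}=\vartheta S_j-j(a+1-j)zS_{j-1}.
\]
Write $S_{a+1}=\vartheta^{a+1}+\sum_{r\ge1}z^rp_r(\vartheta)$, where $\deg p_r\le a+1-2r$. With $(x)_r$ denoting the rising factorial, put
\[
\mathsf L_\e:=\frac{(\vartheta+\e)^a-\e^a}{\vartheta}+\sum_{r\ge1}z^r(\vartheta+1)_{r-1}(\vartheta+\e+1)_{r-1}p_r(\vartheta+\e).
\]

When $\vartheta$ is treated as commuting with $z$, the operator $S_{a+1}$ becomes Sylvester's tridiagonal determinant $\prod_{j=0}^a(\vartheta-(a-2j)\sqrt z)$. Thus $\mathsf L_\e$ has order $a-1$ and leading coefficient $\prod_{0\le j<a/2}(1-(a-2j)^2z)$. It is Fuchsian, and its finite singularities in $u$ lie in
\[
\Sigma_a:=\{0\}\cup\{(a-2j)^2\mid 0\le j<a/2\}.
\]
The difference $\mathsf M:=\mathsf L_0-\mathsf L_\e$ has order at most $a-2$ and is divisible by $\e$.

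Let $\psi_0,\dots,\psi_{a-2}$ be the Frobenius solutions of $\mathsf L_0\psi=0$, normalized by $\psi_j=\frac1{j!}\log^jz+o(1)$. These are periods of Verrill's pencil \cite{Verrill} of Calabi--Yau $(a-2)$-folds $(x_1+\dots+x_a)(x_1^{-1}+\dots+x_a^{-1})=u$. Put $\psi_j^*:=(-1)^{a-j}\psi_{a-2-j}$ and
\begin{equation}\label{eq:Omega}
\Omega_a:=\begin{pmatrix}0&(-\e\psi_l)_l\\(\e^{a-1}\psi_j^*)_j&(\psi_j^*\,\mathsf M\psi_l)_{j,l}\end{pmatrix}\frac{dz}z,\qquad
\mathbf v_a:=\bigl(1,1,-\e,\dots,(-\e)^{a-2}\bigr)^{\mathsf T},
\end{equation}
where $0\le j,l\le a-2$. For $a=1$, put $\Omega_1:=\e\,du/(u-1)$ and $\mathbf v_1:=1$.

Near $u=+\infty$, all branches of these forms lie in $\C\{z\}[\log z]\,dz/z$. We define $\int_\infty^u\alpha_1\cdots\alpha_r$ as the primitive of $\alpha_1\int_\infty^u\alpha_2\cdots\alpha_r$ with zero constant term there, continued along a given path. The constant term is a ring homomorphism on $\C\{z\}[\log z]$. Hence the shuffle formula holds, and so does the formula for composing with a loop based at $+\infty$.

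\begin{proposition}[Expansion of $F_a$]\label{prop:F}
As a power series in $\e$, the function $F_a(u)$ is the first component of
\begin{equation}\label{eq:Dyson}
\sum_{r\ge0}\int_\infty^u\underbrace{\Omega_a\cdots\Omega_a}_r\,\mathbf v_a .
\end{equation}
Its coefficient of $\e^j$ involves only iterated integrals of length at most $j$.
\end{proposition}

\begin{proof}
The case $a=1$ is clear. Let $I=\sum z^j/j!^2$, so that $\vartheta^2I=zI$. Induction gives $S_jI^a=a(a-1)\cdots(a-j+1)I^{a-j}(\vartheta I)^j$. Thus $S_{a+1}$ kills $I^a=\sum w_jz^j$, where $w_j=W_a(2j)/j!^2$. This is the known recurrence (cf.\ \cite[\S2]{BSWZ})
\[
j^{a+1}w_j+\sum_{r\ge1}p_r(j-r)w_{j-r}=0 .
\]
Now $F_a=\sum j!(-\e)_jw_jz^{j-\e}$. Multiplying the recurrence by $(j-1)!(-\e)_j$, we obtain
\begin{equation}\label{eq:ODE}
(\mathsf L_\e\vartheta+\e^a)F_a=0.
\end{equation}
So $y:=-\vartheta F_a/\e$ solves $\mathsf L_0y=\e^{a-1}F_a+\mathsf My$.

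Define $c_0,\dots,c_{a-2}$ by $\vartheta^ly=\sum_jc_j\vartheta^l\psi_j$ for $0\le l\le a-2$. Variation of constants gives $\vartheta c_j=\chi_j\,\mathsf L_0y$. Here $\chi_j$ solves the adjoint equation, and comparison with the operator $\vartheta^{a-1}$ at $z=0$ shows that $\chi_j=(-\log z)^{a-2-j}/(a-2-j)!+o(1)$.

The numbers $j(a+1-j)$ form a palindrome, so $S_{a+1}$ is self-adjoint up to sign with respect to $dz/z$. In other words, $p_r(-\vartheta-r)=(-1)^{a+1}p_r(\vartheta)$. Since $(\vartheta+1)_{r-1}^2$ is invariant under $\vartheta\mapsto-\vartheta-r$, the operator $\mathsf L_0$ is also self-adjoint up to sign. Therefore $\chi_j=\psi_j^*$.

We have shown that $\mathbf Y=(F_a,c_0,\dots,c_{a-2})^{\mathsf T}$ solves $d\mathbf Y=\Omega_a\mathbf Y$. Its constant term is $\mathbf v_a$, because $F_a$ and $y$ both have the form $z^{-\e}(1+O(z))$. As $\Omega_a$ is divisible by $\e$, both claims follow by induction on the order in $\e$.
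\end{proof}

\subsection{Period structure of $m_k(1+x_1+\dots+x_\ell)$}
Let $\mathcal A_a$ consist of $du/u$ and all branches of the finitely many forms that occur as coefficients of powers of $\e$ in the entries of $\Omega_a$. Fix $a,b$, and put $\Sigma=\Sigma_a\cup\Sigma_b$.

When $u$ approaches $c\in\Sigma$ along the real axis, an iterated integral in $\mathcal A_a\cup\mathcal A_b$ is a finite sum of terms $|u-c|^\alpha\log^j|u-c|$ times convergent power series. Its constant term is its \emph{regularized value} at $c$. This is a linear operation, and it agrees with the limit whenever the limit exists.

Let $\mathfrak B_w(a,b)$ be the $\Q$-span of the products, of total length at most $w$, of regularized iterated integrals in $\mathcal A_a\cup\mathcal A_b$ along paths in $\C\smallsetminus\Sigma$ from $+\infty$ to $\Sigma\cup\{+\infty\}$.

\begin{theorem}[$\pi^2m_k(P_\ell)$ as iterated Calabi--Yau periods]\label{thm:all}
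For all $k,a,b\ge1$ and $\ell=a+b-1$, we have
\[
\pi^2m_k(P_\ell)\in\mathfrak B_{k+2}(a,b).
\]
An explicit expression results from inserting \eqref{eq:Dyson} into \eqref{eq:split}.
\end{theorem}

\begin{proof}
Let $u$ lie between two consecutive points of $\Sigma$, and join $+\infty$ to $u$ by paths $\gamma_\pm$ in the upper and lower half-planes. Then $\gamma_-$ is homotopic to a loop followed by $\gamma_+$, and the loop depends only on the interval.

Apply Proposition \ref{prop:F} along both paths, and use the composition and shuffle formulae. The coefficient of $\e^j$ in $(2\pi i)^2\Lambda_a\Lambda_bu^{-\e}$ becomes a $\Q$-linear combination of products of loop integrals with one iterated integral along $\gamma_+$, of total length at most $j+2$. Prefixing the letter $du/u$ gives a primitive of the integrand in \eqref{eq:split}. Taking regularized values at the ends of each interval, we see that $\pi^2$ times the coefficient of $\e^k$ on the right of \eqref{eq:split} lies in $\mathfrak B_{k+2}(a,b)$. Finally, $\pi\e/\sin\pi\e\in\Q[[2\pi i\e]]$ and $2\pi i=\oint du/u\in\mathfrak B_1(a,b)$.
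\end{proof}

\begin{remark}
For $a=2$ we have $\psi_0=(1-4z)^{-1/2}$ and $\mathsf M=-2\e(1-2z)$. After the substitution $u=-(1-t)^2/t$, the letters are combinations of $dt/t$ and $dt/(t\pm1)$. Since $\Omega_2$ is linear in $\e$, the choice $a=b=2$ recovers $\pi^2m_k(P_3)\in\mathfrak Z_{k+2}(2)$.
\end{remark}

\subsection{Modular structure for $4\le\ell\le7$}
Write $\eta_j=\eta(j\tau)$ for Dedekind's function, $\mathsf D=-\frac1{2\pi i}\frac d{d\tau}$, and $\Psi=z\psi_0$. Primes denote $d/du$. We use two classical parametrizations \cite{Verrill,Zagier,PWW}:
\begin{align*}
a=3:&\quad u=\frac{\eta_2^8\eta_3^4}{\eta_1^4\eta_6^8},&\Psi&=\frac{\eta_1\eta_6^6}{\eta_2^2\eta_3^3},&Q&:=u(u-1)(u-9);\\
a=4:&\quad u=-\Bigl(\frac{\eta_1\eta_3}{\eta_2\eta_6}\Bigr)^6,&\Psi&=-\frac{(\eta_2\eta_6)^4}{(\eta_1\eta_3)^2},&Q&:=u^2(u-4)(u-16).
\end{align*}
In both cases the solutions of $\mathsf L_0$ are spanned by $\tau^j\psi_0$, $0\le j\le a-2$.

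For $a=3$, the function $u$ is a Hauptmodul for $\Gamma_1(6)$ with cusp values $0,1,9,\infty$. The forms $\Psi,u\Psi$ are holomorphic of weight $1$, and $\mathsf Du=Q\Psi^2$.

For $a=4$, the function $u$ is a Hauptmodul for the Atkin--Lehner extension $\Gamma_0(6){+}3$. The forms $\Psi,u\Psi$ are holomorphic of weight $2$ on $\Gamma_0(6)$, we have $\mathsf Du=\sqrt Q\,\Psi$, and
\begin{equation}\label{eq:sym}
Q(2\Psi\Psi''-\Psi'^2)+Q'\Psi\Psi'+u(u-8)\Psi^2=0.
\end{equation}

For $a=3$, define the holomorphic modular forms
\[
f_2=\tfrac12Q'\Psi^2,\qquad f_3=Q\Psi^3,\qquad f_4=\tfrac14(Q'^2-2QQ'')\Psi^4.
\]
For $a=4$, define the meromorphic modular forms
\begin{gather*}
g_2=\tfrac13\mathsf D\log Q,\qquad g_4=\sqrt Q\,\Psi^2,\qquad g_6=-\frac{2(u-8)(u+8)^3}{3(u-4)^2(u-16)^2}\Psi g_4,\\
h_4=\tfrac32g_2^2-\tfrac14Q''\Psi^2,\qquad h_6=\tfrac16Q'''\Psi g_4+2g_2h_4-g_2^3 .
\end{gather*}
The subscripts are the weights, and poles occur only where $u\in\{4,16\}$.

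\begin{proposition}[Modular systems for $F_3$ and $F_4$]\label{prop:mod}
For $a\in\{3,4\}$, the function $F_a$ is the first component of the solution of $\mathsf D\mathbf Y=\mathsf A_a\mathbf Y$ whose constant term at $u=+\infty$ is $(1,1,-\frac\e2)^{\mathsf T}$, respectively $(1,1,-\frac\e3,\frac{4\e^2}9)^{\mathsf T}$, where
\[
\mathsf A_3=\begin{pmatrix}0&\e f_3&0\\0&\e f_2&1\\\e^2f_3&\e^2f_4&\e f_2\end{pmatrix},\qquad
\mathsf A_4=\begin{pmatrix}0&\e g_4&0&0\\0&\e g_2&1&0\\0&\e^2h_4&\e g_2&1\\-\e^3g_4&\e g_6+\e^3h_6&\e^2h_4&\e g_2\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Write $F=F_a$, and now put $y=F'/(\e\Psi)$. For $a=3$, equation \eqref{eq:ODE} reads
\[
QF'''+(1-\e)Q'F''+\bigl[\tfrac{\e(\e-1)}2Q''+u-3\bigr]F'=\e^3F.
\]
Multiplication by $f_3/\e$ turns this into $\nabla^2y=\e^2(f_4y+f_3F)$, where $\nabla=\mathsf D-\e f_2$. Take $\mathbf Y=(F,y,\nabla y)^{\mathsf T}$.

For $a=4$, equation \eqref{eq:ODE} reads
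\begin{multline*}
QF''''+(\tfrac32-\e)Q'F'''+\bigl[7u^2-68u+64+(\tfrac{\e^2}2-\e)Q''\bigr]F''\\
+\bigl[u-4-\e(4u-18)+(\tfrac{\e^2}4-\tfrac{\e^3}6)Q'''\bigr]F'+\e^4F=0.
\end{multline*}
Multiplication by $g_4/\e$ gives
\[
\mathsf D^3y-\e[3\mathsf D(g_2\mathsf Dy)+\alpha y]+\e^2[\beta\mathsf Dy+\tfrac12(\mathsf D\beta)y]=\e^3g_4(\tfrac16Q'''\Psi y-F),
\]
where $\alpha=g_4[(Q'\Psi')'+(4u-18)\Psi]$ and $\beta=\frac12Q''\Psi^2$. Eliminating $\Psi'^2$ by \eqref{eq:sym}, we find
\[
\alpha-\mathsf D^2g_2=\Psi g_4\Bigl[4u-18-\frac13\Bigl(Q'''+\frac{Q'}Q(u^2-8u-Q'')+\frac{Q'^3}{2Q^2}\Bigr)\Bigr]=g_6 .
\]
With $\nabla=\mathsf D-\e g_2$, the equation is therefore
\[
\nabla^3y=\e^2[\nabla(h_4y)+h_4\nabla y]+(\e g_6+\e^3h_6)y-\e^3g_4F.
\]
Take $\mathbf Y=(F,y,\nabla y,\nabla^2y-\e^2h_4y)^{\mathsf T}$. The constant terms follow from $F,y\sim u^\e$, $\mathsf Du\sim u$, and the limits $f_2\to\frac32$, $g_2\to\frac43$, $h_4\to-\frac13$.
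\end{proof}

Let $\mathfrak M$ be the $\Q$-algebra generated by the regularized iterated integrals, between cusps, of the forms
\begin{equation}\label{eq:Manin}
g(\tau)\tau^j\,d\tau,\qquad 0\le j\le w-2,
\end{equation}
where $g$ is a holomorphic modular form of weight $w$ on $\Gamma_1(6)$ with rational Fourier coefficients. These are multiple modular values in the sense of Manin and Brown \cite{Manin,Brown}. We regularize as above, using the Hauptmodul for $a=3$. Define $\mathfrak M^{\rm mer}$ in the same way with the Hauptmodul $u$ for $a=4$, allowing poles of $g$ and endpoints of paths also where $u\in\{1,4,16\}$.

\begin{theorem}[$m_k(P_\ell)$ as iterated modular integrals]\label{thm:mod}
For every $k\ge1$,
\[
m_k(P_5)\in(\pi i)^k\,\mathfrak M,\qquad m_k(P_4),\ m_k(P_7)\in(\pi i)^k\,\mathfrak M^{\rm mer}[\pi^2].
\]
The number $m_k(P_6)$ is a polynomial over $\Q[\pi i]$ in regularized iterated integrals on the $u$-line, each of whose letters has the shape \eqref{eq:Manin} in one of the two parametrizations.
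\end{theorem}

\begin{proof}
Multiply the third and fourth components of $\mathbf Y$ by $2\pi i$ and $(2\pi i)^2$. The system becomes $d\mathbf Y=-(\mathsf N+\mathsf B)\mathbf Y\,d\tau$, where $\mathsf N=\mathsf A_a|_{\e=0}$. The matrix $\mathsf B$ arises from $\mathsf A_a-\mathsf N$ by replacing $\e$ with $\hat\e:=2\pi i\e$ and $g_6$ with $(2\pi i)^2g_6$. The initial vector has entries in $\Q[\hat\e]$.

The vector $e^{\tau\mathsf N}\mathbf Y$ still has first component $F_a$. Its constant term again has entries in $\Q[\hat\e]$, since the constant term of $\tau$ is $0$ or $\frac12$. It solves a system with matrix $-e^{\tau\mathsf N}\mathsf Be^{-\tau\mathsf N}d\tau$, which is divisible by $\hat\e$. By inspection, $(\operatorname{ad}\mathsf N)^{w-1}$ kills the constant matrix that multiplies each form of weight $w$ in $\mathsf B$. So all the letters have the shape \eqref{eq:Manin}. The same is true of $du/(2\pi i(u-c))$ for $c=0,1$.

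Continuation along a loop in $u$ acts on $\tau$ through $\Gamma_1(6)$, respectively $\Gamma_0(6){+}3$, and our forms are modular for that group up to sign. In the second case the weights are even, and the entries of each matrix of determinant $1$ lie all in $\Q$ or all in $\sqrt3\,\Q$. Hence the $\Q$-span of the letters \eqref{eq:Manin} attached to our forms is preserved.

Now repeat the proof of Theorem \ref{thm:all} with these systems, for $(a,b)=(3,3)$, $(1,4)$, $(4,4)$ and $(3,4)$. Every ingredient of \eqref{eq:split} is a power series in $\hat\e$, and further powers of $\pi$ enter only through $(2\pi i)^2g_6$.
\end{proof}

\begin{remark}
The shape of $\mathsf A_3$ and $\mathsf A_4$ is modelled on systems for dimensionally regularized Feynman integrals, due to Adams--Weinzierl \cite{AW}, Broedel--Duhr--Matthes \cite{BDM} and P\"ogel--Wang--Weinzierl \cite{PWW}. Their deformation of $\mathsf L_0$ differs from ours, yet a constant multiple of $g_6$ already appears in \cite{PWW}.
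\end{remark}

\section{Obstructions to cyclotomy in four or more variables}\label{sec:obs}

In this section $n=\ell+1\ge5$, and $f:=\sum_{j=1}^n(x_j+x_j^{-1})$. On the unit torus, rotation invariance gives
\begin{equation}\label{eq:proj}
\E|f|^s=W_n(s)W_2(s),\qquad W_2(s)=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}.
\end{equation}
Fres\'an--Sabbah--Yu \cite{FSY} studied the Hodge theory of the hypersurface $f=0$. We need the cohomology of its complement twisted by $f^s$, with $s$ a formal variable, as Brown--Dupont \cite{BD} considered it for Lauricella functions. The main task is to show that two extension classes in this cohomology are non-zero. We will reduce this to the positivity of two Bessel integrals.

\subsection{Some integral formulae involving a complex Bessel kernel}
Let $\gamma$ be Euler's constant and $\mathsf H_j$ the harmonic numbers, and let $d^2z$ be Lebesgue measure on $\C$. Put $L:=-2\log|z|-4\gamma$ and
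\begin{equation}\label{eq:K}
\K(z):=\sum_{j,l\ge0}\frac{z^j\bar z^l}{(j!\,l!)^2}(L+2\mathsf H_j+2\mathsf H_l)=-2\pi\operatorname{Re}\bigl[\overline{J_0(x)}Y_0(x)\bigr],\quad z=-\frac{x^2}4 .
\end{equation}

\begin{lemma}[Two positive integrals]\label{lem:pos}
We have $|\K(z)|\le|z|^{-1/2}+\frac18|z|^{-1}$. For $n\ge5$,
\[
\int_\C\K(z)^nL\,d^2z>0,\qquad\int_\C\K(z)^n\frac{d^2z}z>0 .
\]
\end{lemma}

\begin{proof}
The identity $2\operatorname{Re}(\overline{J_0}Y_0)=\operatorname{Im}[(J_0+iY_0)\overline{(J_0-iY_0)}]$ gives $|\K|\le\pi|J_0^2+Y_0^2|$. By continuity we may assume $\operatorname{Re}x>0$. Into Nicholson's formula \cite[\S13.73]{Watson}
\[
J_0^2(x)+Y_0^2(x)=\frac8{\pi^2}\int_0^\infty\frac{K_0(2xv)}{\sqrt{1+v^2}}dv,
\]
insert $K_0(2xv)=\int_v^\infty e^{-2xt}(t^2-v^2)^{-1/2}dt$. This gives
\[
\pi(J_0^2+Y_0^2)=4\int_0^\infty e^{-2xt}h(t)\,dt,\qquad h(t):=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{1+t^2\sin^2\theta}}.
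\]
Here $h(0)=1$ and $h'(0)=0$. The derivative of $(1+t^2)^{-1/2}$ has total variation $\frac4{3\sqrt3}$ on $(0,\infty)$, so $\int_0^\infty|h''|\le\frac2\pi\cdot\frac4{3\sqrt3}<\frac12$. Two integrations by parts yield $|\K|\le2/|x|+1/(2|x|^2)$, which is the stated bound.

Both integrals thus converge absolutely, and they are real since $\K(\bar z)=\K(z)$. Up to a positive constant, $d^2z$ equals $e^{-L}dL\,d\arg z/2\pi$. We use this normalization in the rest of the proof.

For $L\ge0$, all coefficients in \eqref{eq:K} are non-negative. So the circular means of $\K^n$ and $\K^n/z$ are at least $L^n$ and $nL^{n-1}(L+2)$. This region contributes at least $(n+1)!$ to each integral.

For $L<0$, put $t=e^{L/4}<1$. Then $|z|^{-1/2}=e^\gamma t<1.8t$, so $|\K|\le1.8t(1+t/4)\le2.25t$. When $n=5$, the contributions of this region are bounded in absolute value by
\[
1.8^5\sum_{j=0}^5\binom5j\frac{16}{4^j(j+1)^2}<425\qquad\text{and}\qquad2.25^5\cdot1.8^2\cdot\frac43<425,
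\]
respectively. For general $n$, they are less than $425\cdot2.25^{n-5}<(n+1)!$.
\end{proof}

For real $\mu,\nu$ with $\mu-\nu\in\{0,\pm2\}$ and $-2<\mu+\nu<0$, put
\[
\mathcal I(\mu,\nu):=\int_{(\C^\times)^n}f^\mu\bar f^\nu\prod_{j=1}^n\frac{d^2x_j}{\pi|x_j|^2},\qquad f^\mu\bar f^\nu:=|f|^{2\nu}f^{\mu-\nu}.
\]
Conjugating the variables shows that $\mathcal I(\mu,\nu)=\mathcal I(\nu,\mu)$.

\begin{lemma}[Complex moments of $f$]\label{lem:mom}
These integrals converge absolutely. After meromorphic continuation to $s=0$:
\begin{enumerate}
\item[(i)] $\mathcal I(s,s)=cs^{-n}(1+O(s^2))$ with $c\ne0$;
\item[(ii)] $(1-s)\mathcal I(s,s-2)$ is regular and non-zero at $s=0$;
\item[(iii)] the Laurent series of $(1-s)^2\mathcal I(s-2,s-2)$ has a non-zero constant term.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the measure $d^2y/\pi$ and the transform $\hat g(w)=\int g(y)e^{wy-\overline{wy}}d^2y/\pi$. Under $y=x+1/x$, the measure $d^2x/(\pi|x|^2)$ acquires the density $v(y)=2/|y^2-4|$, which lies in $L^p$ for $1<p<2$.

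As a distribution, $v$ is killed by $(y^2-4)\partial_y+y$ and by its conjugate, as one sees by continuing $|y^2-4|^{2t}$ from large $t$ to $t=-\frac12$. Hence $\hat v$ is killed by $(w\partial_w)^2-4w^2$ and by its conjugate. Away from $0$, it is thus a combination of the four products of a holomorphic and an antiholomorphic solution. Such a combination is determined by its behaviour modulo $o(1)$ at $w=0$. The function $v-2|y|^{-2}\mathbf 1_{|y|>1}$ is integrable with integral $0$, because both terms give the disc $|y|\le r$ the mass $4\log r+o(1)$. Therefore
\[
\hat v(w)=4\int_1^\infty J_0(2|w|r)\frac{dr}r+o(1)=-4\log|w|-4\gamma+o(1),
\]
and $\hat v(w)=\K(w^2)$.

By Young's inequality, $v^{*n}\in L^p$ for all $1<p<\infty$, and its transform is $\hat v^n$. So $\mathcal I(\mu,\nu)=\int y^\mu\bar y^\nu v^{*n}\,d^2y/\pi$ converges absolutely. Parseval's formula gives
\[
\mathcal I(\mu,\nu)=\frac{\Gamma(1+\mu)}{\Gamma(-\nu)}\int_\C w^{-1-\mu}\bar w^{-1-\nu}\K(w^2)^n\frac{d^2w}\pi .
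\]
To justify it, write $y^\mu\bar y^\nu$ as $1$, $y^2$ or $\bar y^2$ times a superposition of Gaussians, and use Fubini's theorem.

Put $z=w^2$. Apart from the common factor $\frac{\Gamma(1+s)}{2\pi\Gamma(1-s)}=\frac1{2\pi}e^{-2\gamma s}(1+O(s^3))$, the three functions in the statement are
\[
-s\int\frac{\K^n}{|z|^{s+2}}d^2z,\qquad\int\frac{\K^n}{z|z|^s}d^2z,\qquad-\frac1s\int\frac{\K^n}{|z|^s}d^2z .
\]
Note that $e^{-2\gamma s}|z|^{-s}=e^{sL/2}$. As $z\to0$, the circular mean of $\K^n$ is $L^n+O(|z|^2L^n)$. Since $\int_0^\infty L^ne^{sL/2}dL=n!(-s/2)^{-n-1}$, we get (i). The other two integrals converge on intervals that contain both $0$ and the original range of $s$. So (ii) and (iii) follow from Lemma \ref{lem:pos}.
\end{proof}

\subsection{Twisted cohomology behind zeta Mahler measures}
Let $U=\mathbb G_m^n\smallsetminus\{f=0\}$ and $R=\Q[[2\pi is]]=\prod_{j\ge0}\Q(j)$. Let $\mathcal L$ be the logarithm variation attached to $f$. It is $\mathcal O_U[[s]]$ with connection $\nabla=d+s\,df/f$ and rational structure $f^{-s}R$, where $s^j$ has Hodge type $(-j,-j)$. Put
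\[
H:=\varprojlim_kH^n(U,\mathcal L/s^k),\qquad\omega:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad\varphi:=(1-s)\frac\omega{f^2}.
\]
Since $U$ is affine, $H^n(U,-)$ is right exact on local systems, so $H/s^kH=H^n(U,\mathcal L/s^k)$. We use the letter $H$ also for the complexification.

The quotient $\mathcal L/s^{k+1}$ is the $k$-th symmetric power of the Kummer variation of $f$. Hence $H/s^{k+1}H$ is a summand of a Tate twist of the cohomology of $U\times\mathbb G_m^k$, relative (in the sense of mapping cones) to the sections $1$ and $f$ of each extra factor. It is thus the realization of a Nori motive over $\Q$, in which $\omega$ is a rational de Rham class. Mixed Hodge theory is applied to $H$ through these quotients.

We compactify $U$ as follows. Let $\Delta$ be the Newton polytope of $f$, and let $X$ be a smooth projective toric variety whose fan refines the normal fan of $\Delta$. Since $0$ is interior to $\Delta$, the polar divisor $D_\Delta$ of $f$ contains every toric divisor; it is base-point free. The polynomials $\sum_{j\in J}x_j^{\pm1}$ attached to the proper faces of $\Delta$ have no critical points on the torus. So the closure of $\{f=0\}$ is transverse to the boundary strata. Its only singularities are ordinary double points of the form $(\pm1,\dots,\pm1)$, which occur for even $n$.

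Blow these points up to get $Y$, with exceptional divisor $E$ and strict transform $Z$. Then $D=Y\smallsetminus U$ has simple normal crossings. Write $D=Z+D'$. We have
\begin{equation}\label{eq:div}
\operatorname{div}f=Z+2E-D_\Delta,\qquad\operatorname{div}\omega=Z+nE\quad\text{in }\Omega^n_Y(\log D).
\end{equation}

The first formula in the next lemma is a twisted bilinear relation of the kind found in \cite{HY,BD}. Let $T_+$ be the part of the unit torus on which $f>0$.

\begin{lemma}[Twisted periods]\label{lem:pair}
There are a pairing of mixed Hodge structures $\langle\ ,\ \rangle\colon H\times H\to\Q((2\pi is))(-n)$, which is $R$-linear in the first argument, and an $R$-linear map $\mathsf c\colon H\to\Q((2\pi is))$, such that
\[
\langle\alpha,\bar\beta\rangle=\int_{U(\C)}|f|^{2s}\alpha\wedge\bar\beta,\qquad\mathsf c(\alpha)=\int_{T_+}f^s\alpha\qquad(\alpha,\beta\in\{\omega,\varphi\}).
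\]
The integrals are taken for real $s$ where they converge, continued meromorphically, and expanded at $s=0$. In the target of the pairing, $s^j$ has type $(n-j,n-j)$.
\end{lemma}

\begin{proof}
Let $\mathbb K=\Q(e^{2\pi is})\subset\Q((2\pi is))$, a rational function field. By \eqref{eq:div}, the local system $f^{-s}\mathbb K$ has non-trivial monodromy around every component of $D$. So its compactly supported and ordinary cohomology agree. After inverting $s$, every $\alpha\in H$ therefore has a unique compactly supported lift $\alpha_c$.

Define the pairing as the cup product with $\alpha_c$, using the morphism of variations $\mathcal L\otimes\mathcal L\to R$ given by $g\otimes h\mapsto g(s)h(-s)$. Cup products and multiplication by $2\pi is$ respect mixed Hodge structures, up to the appropriate Tate twists. Define $\mathsf c$ by integrating $\alpha_c$ over the locally finite cycle $T_+$, loaded with the positive branch of $f^s$.

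Conjugation with respect to $f^{-s}R$ sends $g(s)$ to $|f|^{-2s}\bar g(-s)$, where the bar acts on coefficients. Thus the two formulae hold with $\alpha_c$ in place of $\alpha$.

By Poincar\'e duality over $\mathbb K$, their left-hand sides are $\mathbb K$-bilinear, respectively $\mathbb K$-linear, expressions in integrals over compact twisted cycles. Hence they are expansions of meromorphic functions of $s$. These functions compute the same pairings at each real $s$ for which $e^{2\pi is}$ is transcendental. So it suffices to replace $\alpha_c$ by $\alpha$ for such $s$ in an interval of convergence.

For such $s$, no residue of $\nabla$ is an integer. By \cite[II.3.13--3.14]{Deligne}, the logarithmic de Rham complex twisted by any divisor supported on $D$ computes the cohomology of $U$, and so does its $C^\infty$ version. Thus $\alpha-\alpha_c=\nabla\xi$, where $\xi$ is a smooth logarithmic form with the same additional orders of zeros and poles along $D$ as $\alpha$.

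Use cut-off functions that vanish near $D$, and whose differentials are bounded in logarithmic frames. Absolute convergence and dominated convergence then give $\int_Ud(|f|^{2s}\xi\wedge\bar\beta)=0$. For large $s$, the form $f^s\xi$ on $T_+$ extends by zero to a $C^1$ form on the unit torus, so $\int_{T_+}d(f^s\xi)=0$ as well.
\end{proof}

Up to one non-zero constant, $\langle\omega,\bar\omega\rangle$, $\langle\omega,\bar\varphi\rangle=\langle\varphi,\bar\omega\rangle$ and $\langle\varphi,\bar\varphi\rangle$ are therefore the three series in Lemma \ref{lem:mom}.

\subsection{Hodge structure of zeta Mahler measures}
Every real mixed Hodge structure has Deligne's bigrading $\bigoplus I^{p,q}$. It splits the Hodge and weight filtrations, and is compatible with morphisms and tensor products. Moreover, there is a unique operator
\[
\delta=\sum_{r,t\ge1}\delta_{r,t},\qquad\delta_{r,t}I^{p,q}\subset I^{p-r,q-t},\qquad\text{with}\quad e^\delta\,\overline{I^{p,q}}=I^{q,p}.
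\]
See \cite[\S2]{CKS}, where $\delta$ is normalized differently. Each $\delta_{r,t}$ commutes with morphisms, acts on tensor products as a derivation, and vanishes on pure Hodge structures. In our situation,
\begin{equation}\label{eq:strict}
I^{p,q}\cap sH=sI^{p+1,q+1},\qquad\delta s=s\delta,\qquad\langle e^\delta\alpha,e^\delta\beta\rangle=\langle\alpha,\beta\rangle .
\end{equation}

Consider the finite group generated by the permutations of the variables, the inversions $x_j\mapsto1/x_j$, and $x\mapsto-x$. It preserves $f$ up to sign. Since $e^{\pi is}$ is a unit of $R$, it acts on the mixed Hodge structure $H$. It acts on $\omega$ and $\varphi$ through the same character. Let $H^\circ$ be the corresponding summand of $H$. From now on, $I^{p,q}$ refers to $H^\circ$.

\begin{proposition}[Hodge types]\label{prop:types}
We have $\omega\in I^{n,n}$, $\varphi\in I^{n-1,2}$, and
\[
F^nH^\circ=\C\omega,\qquad F^{n-1}H^\circ=\C\omega+\C s\omega+\C\varphi,\qquad I^{n-2,1}=\C s\varphi .
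\]
Furthermore, $I^{p,q}=0$ whenever $p-q>n-3$.
\end{proposition}

\begin{proof}
The Hodge filtration on $H$ is induced by the subcomplexes $\sum_js^j\Omega_Y^{\ge p+j}(\log D)$ \cite[\S3]{Saito}. In particular, $F^{n+1}=0$ and $\omega\in F^n$.

\emph{Step 1: $\varphi\in F^{n-1}$.} By \eqref{eq:div}, near a point of $Z$ with local equation $h$ we can write $\omega/f^2=h^{-2}dh\wedge\beta$, where $\beta\in\Omega^{n-1}(\log D')$. Then
\[
\varphi+\nabla(\beta/h)=\bigl[d\beta+s\,d\log(f/h)\wedge\beta\bigr]/h\in(\C+\C s)\,\Omega^n(\log D).
\]
Away from $Z$, the form $\varphi$ itself lies in this sheaf, and we take $\beta=0$. On overlaps, the difference of two forms $\beta/h$ has at most a simple pole along $Z$, and so does its exterior derivative. The difference is therefore logarithmic. This gives a \v Cech cocycle in $F^{n-1}$ representing $\varphi$.

\emph{Step 2: upper bounds modulo $s$.} Classes in $F^nH^n(U)$ have the form $g\omega/f$, with $g$ a Laurent polynomial supported in $\Delta$. In $H^\circ/sH^\circ$, symmetry forces $g\in\C f$.

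Classes in $F^{n-1}H^n(U)$ come from the hypercohomology of
\[
\Omega^{n-1}(\log D')(Z)\longrightarrow\Omega^n(\log D')(2Z),
\]
because this complex contains $\Omega^{\ge n-1}(\log D)$. We have $\Omega^1_Y(\log D')\cong\mathcal O(E)^{\oplus n}$, so the first sheaf is isomorphic to $\mathcal O(D_\Delta+(n-3)E)^{\oplus n}$. The derived direct image of $\mathcal O(jE)$ on $X$ is $\mathcal O_X$ for $0\le j<n$. Base-point free divisors on $X$ have no higher cohomology \cite[Theorem 9.2.3]{CLS}. So the first sheaf has no $H^1$, and our classes have the form $g\omega/f^2$ with $g$ supported in $2\Delta$.

In $H^\circ/sH^\circ$ we may take $g$ invariant. It is then a combination of $1$, $f^2$ and $\sum_j(\theta_jf)^2$, where $\theta_j=x_j\partial/\partial x_j$. The form
\[
\sum_j\theta_j\Bigl(\frac{\theta_jf}f\Bigr)\omega=\Bigl(1-\frac{\sum_j(\theta_jf)^2}{f^2}\Bigr)\omega
\]
is exact. Hence $\omega$ and $\varphi$ span $F^{n-1}(H^\circ/sH^\circ)$. The descriptions of $F^nH^\circ$ and $F^{n-1}H^\circ$ now follow from \eqref{eq:strict}.

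\emph{Step 3: types.} Lemma \ref{lem:mom}(i) shows that $\omega\ne0$. Since $F^n\cap sH=0$, it remains non-zero modulo $s$, where it comes from $H^n(\mathbb G_m^n)=\Q(-n)$. As $F^nH^\circ$ is a line, $\omega\in I^{n,n}$.

The weights of $H^n(U)$ are at least $n$. Its weight $n$ part is a quotient of $H^n(Y)$, which has only types $(p,p)$. By \eqref{eq:div}, the form $\omega/f^2$ is regular on the complement of the smooth divisor $Z$ in $Y$, so its class has weight at most $n+1$. Lying in $F^{n-1}(H^\circ/sH^\circ)$, this class must have type $(n-1,2)$. Hence $\varphi=\varphi_0+b\,s\omega$ with $\varphi_0\in I^{n-1,2}$ and $b\in\C$.

The series $\langle\varphi_0,\bar\omega\rangle$ has weight at most $3n+1$, so its pole has order at most $(n+1)/2<n-1$. By Lemma \ref{lem:mom}, $\langle\varphi,\bar\omega\rangle$ is regular, while $\langle s\omega,\bar\omega\rangle$ has a pole of order $n-1$. Thus $b=0$.

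The type $(n-2,1)$ has weight less than $n$, so it does not occur modulo $s$. Therefore $I^{n-2,1}=sI^{n-1,2}=\C s\varphi$. Finally, a type occurring modulo $s$ with $p\le n-2$ has $q\ge n-p\ge2$. So $p-q\le n-3$ for all types modulo $s$, and multiplication by $s$ preserves $p-q$.
\end{proof}

\begin{proposition}[Two non-zero extensions]\label{prop:delta}
There are $\kappa,\lambda\in\C^\times$, depending on $n$, such that
\[
\delta_{1,1}\omega=0,\qquad\delta_{2,n-1}\omega=\kappa s\varphi,\qquad\delta_{1,1}\varphi=\lambda s\varphi .
\]
\end{proposition}

\begin{proof}
Each $\delta_{1,t}\omega$ lies in $F^{n-1}$. It vanishes modulo $s$, because there $\omega$ comes from a pure Hodge structure. So it lies in $\C s\omega$. Comparing types, we get $\delta_{1,t}\omega=0$ for $t>1$, and $\delta_{1,1}\omega=\lambda_0s\omega$ for some $\lambda_0$.

The class $e^\delta\bar\omega\in I^{n,n}$ is a non-zero multiple of $\omega$. By \eqref{eq:strict}, $\langle\omega,\bar\omega\rangle$ is thus proportional to $\langle e^\delta\omega,\omega\rangle=(1+\lambda_0s)\langle\omega,\omega\rangle+O(s^{2-n})$, where $\langle\omega,\omega\rangle\in\C s^{-n}$. Lemma \ref{lem:mom}(i) gives $\lambda_0=0$.

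The components of $e^\delta\omega$ and $e^\delta\varphi$ in $I^{n-2,1}$ are therefore $\delta_{2,n-1}\omega=\kappa s\varphi$ and $\delta_{1,1}\varphi=\lambda s\varphi$, for some $\kappa,\lambda\in\C$. Put $\varphi^*=e^\delta\bar\varphi\in I^{2,n-1}$, so that $\langle\alpha,\bar\varphi\rangle=\langle e^\delta\alpha,\varphi^*\rangle$. The constant term of this series has type $(n,n)$. It thus involves only the component of $e^\delta\alpha$ in $I^{n-2,1}$. The constant terms of $\langle\omega,\bar\varphi\rangle$ and $\langle\varphi,\bar\varphi\rangle$ are consequently $\kappa\langle s\varphi,\varphi^*\rangle$ and $\lambda\langle s\varphi,\varphi^*\rangle$. Both are non-zero by Lemma \ref{lem:mom}(ii) and (iii).
\end{proof}

\subsection{Independence of $m_k(1+x_1+\dots+x_\ell)$ for $\ell\ge4$}
Let $\mathcal P$ be the algebra of motivic periods over $\Q$ in the sense of Kontsevich and Nori \cite[Chapter 13]{HMS}. It is spanned by symbols $[M,\sigma,v]$, where $M$ is a Nori motive, $\sigma$ a rational Betti functional and $v$ a de Rham class, subject to bilinearity and functoriality. Multiplication is given by tensor products, and evaluation is a homomorphism $\per\colon\mathcal P\to\C$. The \emph{period conjecture} asserts that $\per$ is injective.

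Let $\mathcal T\subset\mathcal P$ be the subalgebra spanned by the periods of motives that have only Hodge types $(p,p)$. Then $\per\mathcal T$ contains $\overline\Q$, $\pi^{\pm1}$, and the CMZVs of all levels \cite{DG}.

Write $\mathsf c=\sum_j\mathsf c_j(2\pi is)^j$. Each $\mathsf c_j$ is a rational functional on a finite quotient $H_{(j)}=H/s^{k(j)}H$. Let $\mathbb L\in\mathcal T$ be the standard lift of $2\pi i$, and put $\mathsf c^{\mathfrak m}(v)=\sum_j[H_{(j)},\mathsf c_j,v]\,\mathbb L^js^j$. The Taylor coefficients of $W_2$ are polynomials in zeta values, so $W_2$ has a lift $W_2^{\mathfrak m}\in1+s\mathcal T[[s]]$. Define
\[
W_n^{\mathfrak m}(s):=\frac{2\,\mathsf c^{\mathfrak m}(\omega)}{\mathbb L^nW_2^{\mathfrak m}(s)},\qquad m_k^{\mathfrak m}(P_{n-1}):=k!\,[s^k]W_n^{\mathfrak m}(s).
\]
By \eqref{eq:proj} and Lemma \ref{lem:pair}, $\per m_k^{\mathfrak m}(P_\ell)=m_k(P_\ell)$.

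\begin{theorem}[Independence over Goncharov--Deligne periods]\label{thm:ind}
\leavevmode
\begin{enumerate}
\item[(a)] If a polynomial relation with coefficients in $\mathcal T$ holds among the motivic periods $m_k^{\mathfrak m}(P_\ell)$, $k\ge1$, $\ell\ge4$, then all its coefficients have period $0$.
\item[(b)] Assume the period conjecture. Then the numbers $m_k(P_\ell)$, $k\ge1$, $\ell\ge4$, are algebraically independent over $\Q(\per\mathcal T)$. In particular, for $k,\ell\ge1$, the number $m_k(P_\ell)$ is algebraic over the field generated by all CMZVs if and only if $\ell\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rule $[M,\sigma,v]\mapsto[M,\sigma,\delta_{r,t}v]$ defines a derivation of $\mathcal P\otimes\C$. Consider the derivations
\[
\partial_{n,k}:=(\operatorname{ad}\delta_{1,1})^{k-1}\delta_{2,n-1},\qquad n\ge5,\quad k\ge1.
\]
The operator $\partial_{n,k}$ raises $p-q$ by $n-3$. It therefore kills $\mathcal T$. By the last assertion of Proposition \ref{prop:types}, it also kills $W_{n'}^{\mathfrak m}$ for $5\le n'<n$.

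By Proposition \ref{prop:delta}, $\partial_{n,k}\omega=\kappa\lambda^{k-1}s^k\varphi$. From \eqref{eq:proj} and the identity $(1-s)W_2(s-2)=-\frac s4W_2(s)$, we get
\[
\per\partial_{n,k}W_n^{\mathfrak m}(s)=\kappa\lambda^{k-1}s^k\frac{2\,\mathsf c(\varphi)}{(2\pi i)^nW_2(s)}=-\frac{\kappa\lambda^{k-1}}4s^k\cdot sW_n(s-2).
\]

The planar density $p$ of $x_1+\dots+x_n$ is continuous, because its Fourier transform $J_0^n$ is integrable on the plane for $n\ge5$. Also $p(0)>0$, because the sum map is a submersion at the point whose coordinates are the $n$-th roots of unity. Hence
\[
sW_n(s-2)=s\int_\C|y|^{s-2}p(y)\,d^2y\longrightarrow2\pi p(0)\ne0\qquad(s\downarrow0).
\]
So $\per\partial_{n,k}W_n^{\mathfrak m}$ vanishes to order exactly $k$ at $s=0$.

Order any finite set of pairs $(n,k)$ lexicographically. We have shown that the matrix
\[
\bigl(\per\partial_{n,k}\,m_{k'}^{\mathfrak m}(P_{n'-1})\bigr)_{(n,k),(n',k')}
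\]
is triangular with non-zero diagonal. The same matrix without ``$\per$'' is thus invertible over the localization $A$ of $\mathcal P\otimes\C$ at the kernel of $\per$.

Suppose that $\Phi$ is a polynomial over $\mathcal T$ which vanishes in $A$ at the corresponding motivic measures. Our derivations extend to $A$, so the chain rule shows that each first partial derivative of $\Phi$ vanishes there too. By iteration, all partial derivatives do. Thus the complex polynomial $\per\Phi$ has zero Taylor expansion at a point, which proves (a).

If $\per$ is injective, a numerical relation over $\per\mathcal T$ lifts to a motivic one. So (b) follows from (a), together with \eqref{eq:Zhou} and \cite{KLO} for $\ell\le3$.
\end{proof}

\begin{remark}
For $k\ge2$, the operator $\partial_{n,k}$ is a commutator of operators that vanish on pure Hodge structures. It therefore kills every extension of one direct sum of pure motives by another. The proof shows that Theorem \ref{thm:ind}, restricted to $k\ge2$, remains true when the periods of all such extensions are adjoined to $\mathcal T$. These are the periods through which Beilinson's conjectures describe $L$-values. Under the period conjecture, no $m_k(P_\ell)$ with $k\ge2$ and $\ell\ge4$ has a closed form in terms of them and CMZVs.
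\end{remark}

\subsection{An outlook}
We do not know how to remove the period conjecture from Theorem \ref{thm:ind}(b); our arguments prove no unconditional irrationality statement. We also leave open whether $m_k(P_6)$ can be written with a single modular variable, and whether the meromorphic forms in Theorem \ref{thm:mod} can be avoided.

\end{document}
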